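\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,url}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Zh}{\widehat{\ZZ}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\oli}{\overline}
\newcommand{\lau}[1]{#1(\!(u)\!)}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations/Remarks}
\newtheorem{definition}[theorem]{Definition/Remark}
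\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[The birational Section Conjecture in the geometric case]
{The birational Section Conjecture for function fields over Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pop asked whether the birational Section Conjecture (BSC) holds over every non-constant function field whose constant field is not $\ell$-closed for some prime $\ell$. We show that it does not, already for $\lau\QQ(t)$. More precisely, let $\kappa$ be a field of characteristic zero and $k$ a function field in one variable over $\lau\kappa$. We prove that the BSC holds over $k$ if and only if $\kappa$ is uncountable.
\end{abstract}

\maketitle

\section{Introduction/Motivation}

We first fix the terminology needed to state the results.

\begin{notations}\label{nota}
All fields, including residue fields of the given valuations, have characteristic zero.
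\begin{itemize}
\item[-] $\oli F$ is an algebraic closure of a field $F$, and $G_F$ is its absolute Galois group.
\item[-] $X$ is a smooth projective geometrically integral curve over a field $k$, and $K=k(X)$.
\item[-] A \emph{birational section} of $X$ is a continuous section $s$ of $p_K:G_K\to G_k$.
\item[-] $M_s\subset\oli K$ is the fixed field of $s(G_k)$. Thus $M_s\oli k=\oli K$, and $G_{M_sL}\to G_L$ is an isomorphism for every algebraic extension $L|k$.
\item[-] A field $F$ is \emph{not $\ell$-closed} if $\ell$ divides the supernatural order of $G_F$.
\end{itemize}
\end{notations}

\begin{definition}
A birational section is \emph{cuspidal} if its image lies in the decomposition group of a non-trivial $k$-valuation of $\oli K$. The center of that valuation is then a $k$-rational point of $X$. If $k\neq\oli k$, this point is unique, by F.\,K.\ Schmidt's theorem. We say that \emph{the BSC holds over $k$} if all birational sections of all $k$-curves are cuspidal.
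\end{definition}

The BSC for finitely generated fields $k|\QQ$ is the birational form of Grothendieck's section conjecture. {\sc Koenigsmann}~\cite{Ko1} proved the BSC over $p$-adic fields. {\sc Stix}~\cite{St} obtained results over number fields under local conditions, and {\sc Sa\"idi--Tyler}~\cite{ST} reduced the finitely generated case to number fields. {\sc Bresciani}~\cite{Be} showed that over finitely generated fields a section comes from a point as soon as it lifts birationally over $k(t)$; this is the $t$-BSC. {\sc Pop}~\cite{Po} extended the $t$-BSC to all perfect fields which are not $\ell$-closed for some odd prime $\ell$ different from the characteristic. The main problem left open there, see \cite[\S5]{Po}, is to remove the lifting hypothesis over function fields:

\medskip\noindent
{\bf Question} (the geometric case of the BSC). \emph{Let $k$ be a non-constant function field over a field $k_0$ which is not $\ell$-closed for some $\ell$. Does the BSC hold over $k$?}

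\medskip
The BSC is known to fail over some fields, for instance when $G_k$ is projective, and when $k$ is countable and large, see~\cite{Ko1}. These examples do not bear on the Question, because the fields in it are not large and have cohomological dimension at least two.

In this note we answer the Question in the negative, and we determine exactly what happens for curves over Laurent series fields.

\begin{theorem}[{\bf Main Theorem}]\label{main}
Let $\kappa$ be a field of characteristic zero, and let $k$ be a function field in one variable over $\lau\kappa$. Then the BSC holds over $k$ if and only if $\kappa$ is uncountable.
\end{theorem}

Thus the BSC holds over $\lau\CC(t)$, and it fails over $\lau\QQ(t)$ and $\lau{\oli\QQ}(t)$. Note that $\lau\kappa$ is not $\ell$-closed for any $\ell$. The negative half of Theorem~\ref{main} is a special case of the following.

\begin{theorem}[{\bf Non-cuspidal sections}]\label{neg}
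Let $k_0$ be complete for a non-trivial real valuation of residue characteristic zero, and suppose that $k_0$ has a countable dense subfield. Then for every function field in one variable $k|k_0$ the following hold:
\begin{itemize}
\item[{\rm1)}] $\PP^1_k$ has a birational section which is not cuspidal.
\item[{\rm2)}] Some non-isotrivial $k$-curve $X$ of genus $\geqslant2$ has a birational section, although $X(k)=\emptyset$.
\end{itemize}
\end{theorem}

By \cite[Theorem 1.3]{Po}, the sections in Theorem~\ref{neg} are not $t$-birationally liftable. So the lifting hypothesis in the $t$-BSC cannot be dropped over function fields. Moreover, the Question cannot be repaired by asking for a richer Galois group:

\begin{corollary}\label{cor}
\
\begin{itemize}
\item[{\rm1)}] For every countable field $\kappa$ of characteristic zero there is a field $k_0$ with $G_{k_0}\cong G_\kappa$ such that the BSC fails over all function fields in one variable over $k_0$.
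\item[{\rm2)}] There is an elementary extension of fields $k_0\prec k_0^*$, with $G_{k_0^*}\to G_{k_0}$ an isomorphism, such that the BSC fails over $k_0(t)$ and holds over $k_0^*(t)$.
\end{itemize}
\end{corollary}

Indeed, for 1) apply Theorem~\ref{neg} to the completion of $\bigcup_n\kappa(\!(u^{1/n})\!)$. For 2) apply Theorem~\ref{main} to $\lau{\oli\QQ}\subset\lau\CC$, an elementary extension by the Ax--Kochen--Ershov theorem.

\medskip
Both halves of the proof concern a function $\theta$ on the Berkovich curve of $k|k_0$. It plays the role of the valuation of the coordinate of a would-be rational point.

For Theorem~\ref{neg} we construct a continuous $\theta$ together with a Kummer class. Where $\theta$ avoids the valuations of the branch points of a given cover, the cover is a Kummer cover of an annulus, and the Kummer class defines a local section. Near the remaining points, $\theta$ is the valuation of an analytic function, which also defines a local section. The construction is possible because there are only countably many conditions to meet.

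For uncountable $\kappa$ we go the other way. A section gives rise to functions $\theta$, and uncountability forces their values to be rational. A Tate curve then forces them to be piecewise affine, and a dimension count produces the rational point.

Several ingredients come from earlier work. Transporting valuations along a section is the starting point of \cite{Po}; we do it by means of {\sc Koenigsmann}'s theorem~\cite{Ko2}. Kummer classes of functions of a section are used in \cite{St} and \cite{Be}. Sections over local fields which come from non-geometric valuations appear in \cite{Ko1} and \cite{PS}. For gluing covers over non-archimedean curves see {\sc Harbater}~\cite{Ha} and {\sc Poineau}~\cite{Poi}.

\medskip\noindent
{\bf Plan of the paper.} Section 2 collects the facts we need about Berkovich curves and henselian valuations. Section 3 proves Theorem~\ref{neg}. Section 4 proves the BSC for uncountable $\kappa$, which completes the proof of Theorem~\ref{main}. Section 5 lists some questions.

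\section{Berkovich curves and henselian valuations}

\subsection{The Berkovich line and its covers}
Let $(k_0,v)$ be complete, with $v$ a non-trivial real valuation of residue characteristic zero. Let $\PP$ be the Berkovich projective line over $k_0$, see \cite{B1}; it is compact and connected. For $\xi\in\PP$ let $\cH(\xi)$ be the completed residue field. Each $h\in k_0(t)^\times$ gives a continuous function $v(h):\PP\to[-\infty,\infty]$.

By an \emph{affinoid} we mean a non-empty finite union $Z\neq\PP$ of strictly affinoid domains, and $Z^\circ$ denotes its interior. The boundary of $Z$ is finite and meets every connected component of $Z$. At a boundary point $\xi$, the field $k_0(t)$ embeds densely in $\cH(\xi)$, and the residue field of $\cH(\xi)$ is a function field in one variable. Every non-empty compact subset of $\PP$ other than $\PP$ has a basis of affinoid neighborhoods.

By \cite{FM}, such a $Z$ is an affinoid space, and the rational functions without poles in $Z$ are dense in $\cO(Z)$. Approximating locally constant functions, one gets:

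\begin{fact}[{\bf Runge approximation}]\label{runge}
Let $B_1,\dots,B_r\subset\PP$ be disjoint compact sets which do not cover $\PP$. For all $c_1,\dots,c_r\in k_0$ and $\delta\in\RR$ there is $g\in k_0(t)$ with $v(g-c_i)\geqslant\delta$ on $B_i$ for all $i$.
\end{fact}

For a compact interval $I\subset\RR$ of positive length, let $A_I=\{z: v(z)\in I\}$ be the closed annulus.

\begin{fact}\label{covers}
\
\begin{itemize}
\item[{\rm1)}] Over an algebraically closed complete extension of $k_0$, every connected finite \'etale cover of $A_I$ is obtained by extracting a root of $z$, see \cite[Theorem 6.3.5]{B2}.
\item[{\rm2)}] For a finite set $S$ of closed points, analytification is an equivalence between the finite \'etale covers of $\PP^1_{k_0}\setminus S$ and those of $\PP\setminus S$, see \cite{Lu}.
\end{itemize}
\end{fact}

\begin{lemma}\label{descent}
Let $O\subset\PP$ be open. Pullback along $O\times A_I\to O$ is fully faithful on finite \'etale covers. Its essential image consists of the covers which are split on every geometric fiber.
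\end{lemma}

\begin{proof}
The projection is topologically proper with non-empty connected fibers, and remains so after finite \'etale base change. Hence it induces a bijection on open and closed subsets. Morphisms of finite \'etale covers correspond to their graphs, which are open and closed. This gives full faithfulness.

Let $\cB$ be split on all geometric fibers, and let $\xi\in O$. The fiber of $\cB$ at $\xi$ splits over a finite Galois extension of $\cH(\xi)$. After shrinking $O$, this extension comes from a finite \'etale Galois cover $O'\to O$ with a single point $\xi'$ above $\xi$, see \cite[Theorem 3.4.1]{B2}. The sheets above $\xi'$ are disjoint compact sets which form a fiber of the proper map $\cB_{O'}\to O'$. So they extend to a decomposition of $\cB_{O'}$ into open and closed subsets over a neighborhood of $\xi'$. After shrinking $O$ again, each part has degree one, that is, $\cB_{O'}$ is split. By full faithfulness, the descent datum on $\cB_{O'}$ comes from a descent datum on a split cover of $O'$. Hence $\cB$ descends near $\xi$, and the local descents glue by full faithfulness.
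\end{proof}

\subsection{Slopes}
Let $k_1$ be henselian and discretely valued, with algebraically closed residue field of characteristic zero and $v(\oli k_1^\times)=\QQ$. Let $L|k_1$ be a function field in one variable. We write $C_L$ for the Berkovich curve, over the completion of $\oli k_1$, of the smooth projective curve with function field $L\oli k_1$. Its type~2 points are the residually transcendental prolongations of $v$ to $L\oli k_1$. By a \emph{closed point} of $C_L$ we mean a $\oli k_1$-point.

A \emph{segment} is an injective path from a type 2 point to a type 2 point or to a closed point. In the second case it is called a \emph{ray}. We parametrize it by the length $r$, so that a ray ends at $r=\infty$. The type 2 points of a segment are those with $r\in\QQ$. The following are standard consequences of semistable reduction, see \cite{BPR}.

\begin{fact}\label{slopes}
\
\begin{itemize}
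\item[{\rm1)}] Any two type 2 points are joined by a segment. Every finite subgraph with type 2 vertices lies in a skeleton, which is a finite graph whose complement is a disjoint union of open discs.
\item[{\rm2)}] Given $L$ and a segment, there is $e\geqslant1$ with the following property. For all $f\in L^\times$, the function $v(f)$ is piecewise affine on the segment, with finitely many break points, all rational, and each piece is $a+br$ with $(a,b)\in\frac1e\ZZ\times\ZZ$.
\item[{\rm3)}] The tangent directions at a type 2 point correspond to the closed points of its residue curve. The outgoing slopes of $v(f)$ are almost all zero and have sum zero. The slope into an open disc is the degree of the part of ${\rm div}(f)$ in that disc.
\end{itemize}
\end{fact}

In 2), one takes for $e$ the ramification index of a finite extension of $k_1$ over which the segment is covered by the skeleta of finitely many annuli and, for a ray, a punctured disc.

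\subsection{Henselian valuations}
For the next fact see \cite[\S4.4]{EP} and \cite[Theorem 1]{Ko2}.

\begin{fact}\label{hensel}
Let $F$ be a field and $\ell$ a prime.
\begin{itemize}
\item[{\rm1)}] If $G_F$ is not prosolvable, then no henselian valuation of $F$ has separably closed residue field. Hence the henselian valuations of $F$ are linearly ordered, and there is a finest one.
\item[{\rm2)}] Suppose that an $\ell$-Sylow group of $G_F$ has a non-trivial closed abelian normal subgroup and has no open procyclic subgroup. Then $F$ has a henselian valuation whose value group is not $\ell$-divisible.
\end{itemize}
\end{fact}

\section{Construction of non-cuspidal sections}

In this section $k_0$ is as in Theorem~\ref{neg}, $k=k_0(t)$, and $K=k(x)$.

\subsection{The radius function}

\begin{keylemma}\label{radius}
There are a continuous function $\theta:\PP\to\RR$, affinoids $Z_n$ with $Z_n\subset Z_{n+1}^\circ$, and $f_n,g_n\in k^\times$ with $f_{n+1}=f_n\,g_n^{\,n!}$ for $n\geqslant1$, such that:
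\begin{itemize}
\item[{\rm a)}] On $Z_n$ one has $\theta=v(f_n)$ and $v(g_n-1)\geqslant n$. In particular, $(f_n)_n$ converges uniformly on each $Z_m$ to an invertible analytic function $\varphi$ on the open set $W=\bigcup_mZ_m$.
\item[{\rm b)}] For all $h\in k^\times$ and $j\geqslant1$, the compact set $\{j\theta=v(h)\}$ is contained in $W$.
\item[{\rm c)}] At each boundary point $\xi$ of each $Z_m$, the value $\varphi(\xi)\in\cH(\xi)$ is transcendental over $k$.
\end{itemize}
\end{keylemma}

\begin{proof}
Let $k_0'\subset k_0$ be a countable dense subfield. Enumerate as $\omega_1,\omega_2,\dots$ the functions $v(h)/j$ with $h\in k_0'(t)^\times$ and $j\geqslant1$. If $h\in k^\times$ has finite valuation at $\xi$, then by density some element of $k_0'(t)^\times$ has the same valuation at $\xi$. So for b) it suffices to get $\{\theta=\omega_n\}\subset W$ for all $n$.

We construct inductively $f_n$, $Z_n$ and continuous functions $\theta_n:\PP\to\RR$ with $\theta_n=v(f_n)$ on $Z_n$. Start with $f_1=1$, $\theta_1=0$ and the closed unit disc $Z_1$. Stage $n$ depends on numbers $0<\epsilon_n\leqslant2^{-n}$ and $\delta_n\geqslant n$. We are free to take $\epsilon_n$ as small, and $\delta_n$ as large, as the earlier stages require.

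\smallskip
\underbar{Step 1}. \emph{Choice of $g_n$.} Put
\[
T_+=\{\omega_n=\theta_n-\epsilon_n\},\qquad T_-=\{\omega_n=\theta_n+\epsilon_n\}.
\]
Avoiding finitely many values of $\epsilon_n$, we arrange that these disjoint compact sets contain no boundary point of $Z_n$ and no zero or pole of $f_n$. Then the sets $B_\pm=T_\pm\setminus Z_n$ are compact, and $\omega_n$ and $v(f_n)$ are bounded on them. Since $\PP$ is connected, $Z_n$, $B_+$, $B_-$ do not cover $\PP$.

Apply Fact~\ref{runge} with the constants $1$, $c$, $c^{-1}$, where $v(c)\gg0$. We get $g_n$ with $v(g_n-1)\geqslant\delta_n$ on $Z_n$ such that $f_{n+1}=f_ng_n^{\,n!}$ satisfies
\begin{equation}\label{signs}
v(f_{n+1})>\omega_n\ \text{ on }T_+,\qquad v(f_{n+1})<\omega_n\ \text{ on }T_-.
\end{equation}
On $T_\pm\cap Z_n$ these inequalities hold because $v(f_{n+1})=\theta_n$ there.

Next choose an irreducible $Q\in k_0[t]$ whose zero lies outside $Z_n\cup B_+\cup B_-$ and is not a zero or pole of $f_n$ or $g_n$. Multiply $g_n$ by $1+c'/Q$, with $c'\in k_0^\times$ and $v(c')\gg0$. This preserves the above conditions, and now $f_{n+1}$ has a pole of order $n!$ at $Q=0$.

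\smallskip
\underbar{Step 2}. \emph{Choice of $\theta_{n+1}$ and $Z_{n+1}$.} Define
\[
\theta_{n+1}=\max\big(\theta_n-\epsilon_n,\ \min(v(f_{n+1}),\,\theta_n+\epsilon_n)\big).
\]
This function is continuous, and $|\theta_{n+1}-\theta_n|\leqslant\epsilon_n$. It equals $v(f_{n+1})$ on the open set
\[
O=\{|v(f_{n+1})-\theta_n|<\epsilon_n\},
\]
and $Z_n\subset O\neq\PP$. In particular $\theta_{n+1}=\theta_n$ on $Z_n$.

We claim that $\{\theta_{n+1}=\omega_n\}\subset O$. At a point of this set outside $O$, either $v(f_{n+1})\leqslant\theta_n-\epsilon_n=\omega_n$ or $v(f_{n+1})\geqslant\theta_n+\epsilon_n=\omega_n$. Both contradict \eqref{signs}.

Choose an affinoid $Z_{n+1}\subset O$ whose interior contains $Z_n$ and $\{\theta_{n+1}=\omega_n\}$. On the compact set $\PP\setminus Z_{n+1}^\circ$, the function $|\theta_{n+1}-\omega_n|$ has a positive lower bound $\mu_n$. We require that $\sum_{i>n}\epsilon_i<\mu_n$.

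\smallskip
\underbar{Step 3}. \emph{Transcendence.} The functions $t^if_{n+1}^{\,j}$ with $0\leqslant i,j<n$ are linearly independent over $k_0$. Indeed, a non-zero polynomial of degree $<n$ vanishes at $Q=0$ to order $<n\leqslant n!$, so in a linear relation the term with the largest $j$ would dominate there. These functions remain independent in $\cH(\xi)$ for each of the finitely many boundary points $\xi$ of $Z_1,\dots,Z_{n+1}$. Linear independence of finitely many vectors in a normed $k_0$-space is an open condition. So by taking the $\delta_i$ with $i>n$ large enough, we ensure that the elements $t^i\varphi(\xi)^j$, $0\leqslant i,j<n$, are linearly independent for all these $\xi$.

\smallskip
Let $\theta=\lim\theta_n$. Then a) is clear, Step 2 gives $\{\theta=\omega_n\}\subset Z_{n+1}$ and hence b), and Step~3 gives~c).
\end{proof}

\subsection{The section}
We define a functor $s^*$ from finite \'etale $K$-algebras to finite \'etale $k$-algebras.

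\begin{construction}\label{constr}
Let $A$ be a finite \'etale $K$-algebra. Choose $0\neq P=\sum a_ix^i\in k[x]$ and a finite set $S$ of closed points such that the non-zero $a_i$ are units outside $S$, and $A$ extends to a finite \'etale cover $\cA$ of
\[
\cU=\{P\neq0\}\subset(\PP^1_{k_0}\setminus S)\times\Gm.
\]
Let $E\subset\PP$ be the union of the sets $\{(j-i)\theta=v(a_i/a_j)\}$, taken over $i<j$ with $a_ia_j\neq0$. By Key Lemma~\ref{radius},~b), the compact set $E$ lies in $Z_m^\circ$ for some $m$. Fix $n\geqslant\max(m,\dim_KA)$.

By Key Lemma~\ref{radius},~c), the meromorphic function $P(\varphi)$ is non-zero on each component of $Z_m$. So it has finitely many zeros there, and they are closed points. Add these zeros, and the zeros and poles of $f_n$, to $S$. Set $B=\PP\setminus S$, and consider
\[
\pi_n:B\times\Gm\to B\times\Gm,\quad z\mapsto x=f_nz^{n!},
\qquad\qquad \rho_n=\frac{\theta-v(f_n)}{n!}:B\to\RR.
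\]
We define covers on the two open sets $B\setminus E$ and $B\cap Z_m^\circ$, whose union is $B$.

\smallskip
(I) A \emph{chart} is a pair $(O,I)$, with $O\subset B$ open and $I$ a compact interval, such that $\rho_n(O)$ lies in the interior of $I$ and $\pi_n(O\times A_I)\subset\cU^{\rm an}$. Every $\xi\in B\setminus E$ lies in a chart. Indeed, at $\xi$ and for $v(x)=\theta(\xi)$, one monomial of $P$ strictly dominates all others, and this persists nearby.

On a geometric fiber of a chart, $\pi_n$ is the Kummer cover of degree $n!$ of an annulus. Over that annulus, the components of $\cA$ are Kummer covers of degree $\leqslant n$, by Fact~\ref{covers},~1). So $\pi_n^*\cA$ is split on all geometric fibers of $O\times A_I$. By Lemma~\ref{descent} it descends to a finite \'etale cover $F_{O,I}$ of $O$.

If $(O,I)$ and $(O',I')$ are charts which meet, then $(O\cap O',I\cap I')$ is a chart. Lemma~\ref{descent} gives a canonical isomorphism $F_{O,I}\cong F_{O',I'}$ over $O\cap O'$. By faithfulness, these isomorphisms satisfy the cocycle condition.

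\smallskip
(II) On $B\cap Z_m^\circ$, the function $\varphi$ defines a section of $\cU^{\rm an}$, and we take the cover $\varphi^*\cA$. The product
\[
\zeta_n=\prod_{i\geqslant n}g_i^{\,i!/n!}
\]
converges on $Z_m$, and there $f_n\zeta_n^{\,n!}=\varphi$ and $v(\zeta_n)=0=\rho_n$. Hence for every chart $(O,I)$, the function $\zeta_n$ is a section of $O\times A_I$ over $O\cap Z_m^\circ$, and $\pi_n\circ\zeta_n=\varphi$. Pulling back along $\zeta_n$ identifies $F_{O,I}$ with $\varphi^*\cA$ over $O\cap Z_m^\circ$. These identifications are compatible with those in (I).

\smallskip
Gluing gives a finite \'etale cover of $B$. It is algebraic by Fact~\ref{covers},~2), and we let $s^*A$ be the $k$-algebra of its generic fiber.
\end{construction}

The algebra $s^*A$ does not depend on the choices, up to canonical isomorphism. First, $n$ can be replaced by $n+1$. For this add the zeros and poles of $g_n$ to $S$, and consider the map $z\mapsto g_nz^{n+1}$. Its composite with $\pi_n$ is $\pi_{n+1}$. It carries the circle $v(z)=\rho_{n+1}$ to the circle $v(z)=\rho_n$, and it carries $\zeta_{n+1}$ to $\zeta_n$. So by Lemma~\ref{descent} it identifies the two glued covers. Second, suppose we enlarge $S$ and $m$, with $n\geqslant m$, and replace $P$ by a multiple. Then every new chart is an old chart, and (II) identifies the old cover with $\varphi^*\cA$ on the new $B\cap Z_m^\circ$.

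For a finite diagram of algebras we can use common $P,S,m,n$. Locally on $B$, the construction is a pullback followed by an inverse of the equivalence in Lemma~\ref{descent}. Therefore $s^*$ is a functor which preserves degrees and commutes with finite products, tensor products and invariants under finite groups. Moreover, $s^*(A_0\otimes_kK)=A_0$ canonically, for every finite \'etale $k$-algebra $A_0$.

By \cite[Exp.~V, \S6]{SGA}, the functor $s^*$ is induced by a continuous homomorphism $s:G_k\to G_K$, and $p_K\circ s$ is inner. After conjugating $s$, we get a section of $p_K$.

Fix a boundary point $\xi$ of $Z_1$. By Key Lemma~\ref{radius},~c), the rule $x\mapsto\varphi(\xi)$ defines a $k$-embedding $K\to\cH(\xi)$. By (II) we have, functorially in $A$,
\begin{equation}\label{local}
s^*A\otimes_k\cH(\xi)\ \cong\ A\otimes_K\cH(\xi).
\end{equation}

\subsection{Proof of Theorem~\ref{neg}}
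Every function field in one variable over $k_0$ is a finite extension $k'$ of $k=k_0(t)$. The restriction $s'$ of $s$ to $G_{k'}$ is a birational section of $\PP^1_{k'}$.

To 1): Suppose that $s'$ is cuspidal, with center $a\in\PP^1(k')$. Choose $h\in k'(x)^\times$ vanishing at $a$. For each $c\in k'$, the element $1+ch$ is a square in the decomposition field at $a$, hence in $M_{s'}$. So $s^*$ sends the quadratic $k'(x)$-algebra defined by $1+ch$ to a split $k'$-algebra.

Let $H$ be a factor of $k'\otimes_k\cH(\xi)$. By \eqref{local}, the element $1+c\,h(\varphi(\xi))$ is a square in $H$ for all $c\in k'$. Since $h(\varphi(\xi))\neq0$ and $k'$ is dense in $H$, the squares are dense in $H$. This is impossible, because the residue field of $H$ is a function field in one variable and so contains non-squares.

To 2): We use Tamagawa's limit argument, cf.~\cite[\S1]{Ko1}. Write $M_{s'}$ as the directed union of the function fields of smooth projective $k'$-curves $X_i$. Each $X_i$ has a birational section with image $G_{M_{s'}}$. Choose a genus two curve $Y$ over $\oli k$ which is not definable over $\oli k_0$. Its function field embeds in $\oli K=M_{s'}\oli k$, so for large $i$ the curve $X_i\otimes\oli k$ dominates $Y$. By de Franchis' theorem these $X_i$ are non-isotrivial, and by the Manin--Grauert theorem \cite{Gr} the sets $X_i(k')$ are finite.

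If all these sets were non-empty, their inverse limit would give a $k'$-rational place of $M_{s'}$. Such a place has a unique prolongation to $M_{s'}\oli k$, so $s'$ would be cuspidal. Hence $X_i(k')=\emptyset$ for large $i$. \qed

\section{Proof of the BSC for uncountable residue fields}

\subsection{Setting}
Let $\kappa$ be uncountable, $k_0=\lau\kappa$ with $v(u)=1$, and $k|k_0$ a function field in one variable. Let $s$ be a birational section of a $k$-curve, and put $M=M_s$. We have to show that $s$ is cuspidal.

Set $k_1=k_0\oli\kappa$. The letter $L$ denotes a finite extension of $kk_1$ in $\oli k$. Every element of $\oli K$ lies in some $ML$. We may \emph{enlarge the constants} of $L$ by a finite extension of $k_1$, which does not change $C_L$.

\begin{notations}\label{kummer}
Since $G_{ML}\cong G_L$, Kummer theory gives $(ML)^\times/N=L^\times/N$ for all $N\geqslant1$. For $y\in(ML)^\times$ choose $\psi_N(y)\in L^\times$ which represents $y$ modulo $N$-th powers. Taking the limit over $N$ of invariants of $\psi_N(y)$, we define the following. All are homomorphisms in $y$.
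\begin{itemize}
\item[-] The order $\ord_P(y)\in\Zh$ at a closed point $P$ of $C_L$.
\item[-] The value $\hat\theta_y(\xi)\in\Zh\otimes\QQ$ at a type 2 point $\xi$. It is the limit of the values of $v(\psi_N(y))$ at $\xi$, which lie in a fixed cyclic subgroup of $\QQ$.
\item[-] The outgoing slope $\partial_\nu y\in\Zh$ in a tangent direction $\nu$ at $\xi$.
\item[-] The left and right \emph{germs} $(a,b)\in\frac1e\Zh\times\Zh$ of $y$ at a point $r$ of a segment. They are the limits of the pairs in Fact~\ref{slopes},~2).
\end{itemize}
Modulo $N(\frac1e\Zh\times\Zh)$, the germ of $y$ is a step function on the segment, with finitely many jumps, all at rational $r$. At rational $r$ both germs satisfy $a+br=\hat\theta_y(r)$. At the end $P$ of a ray one has $b=\ord_P(y)$.
\end{notations}

\subsection{Valuations from the section}

\begin{keylemma}\label{val}
Every type 2 point $\xi\in C_L$ gives rise canonically to a valuation $w_\xi$ of $ML$ which prolongs $\xi|_L$ and satisfies, for $z\in(ML)^\times$:
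\begin{itemize}
\item[{\rm1)}] If $w_\xi(z)>0$, then all germs and slopes of $1+z$ at $\xi$ vanish.
\item[{\rm2)}] If $w_\xi(z)=0$, then $\hat\theta_z(\xi)=0$.
\end{itemize}
\end{keylemma}

\begin{proof}
Let $L_\xi\subset\oli k$ be a henselization of $L$ at $\xi$, and put $F=ML_\xi$. The valuation $\xi$ is discrete on $L$, and its residue field is a function field in one variable over $\oli\kappa$. Hence
\[
G_F\cong G_{L_\xi}=T\times\Phi,
\]
where $T\cong\Zh$ is the inertia group and $\Phi$ is the absolute Galois group of the residue field. The group $\Phi$ is free profinite of infinite rank, see~\cite{Ha}. By Fact~\ref{hensel}, the field $F$ has a finest henselian valuation $w$, and its value group is not $\ell$-divisible for any prime $\ell$.

Since $L_\xi$ is algebraically closed in $F$, the restriction of $w$ to $L_\xi$ is henselian. The residue field of $\xi$ has no non-trivial henselian valuation, so this restriction is either $\xi$ or trivial. In particular $w$ is trivial on $\oli\kappa$.

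Therefore the inertia group $T_w$ is an abelian normal subgroup of $G_F$ with non-trivial $\ell$-part for all $\ell$. The quotient $G_F/T_w$ is the absolute Galois group of a field containing $\oli\kappa$, so it is torsion-free. As $\Phi$ has no non-trivial abelian normal subgroup, $T_w\subset T$. It follows that $T_w=T$.

Let $w_\xi=w|_{ML}$. The Kummer characters of a $w$-unit $z$ are trivial on $T_w=T$, and they coincide with those of the $\psi_N(z)$. This proves 2). It also shows that $w(u)\neq0$, so $w$ prolongs $\xi|_L$.

If $w(z)>0$, then $1+z$ is an $N$-th power in $F$. So $\psi_N(1+z)$ is an $N$-th power in $L_\xi$, that is, it equals $g^N(1+h)$ with $g,h\in L$ and $v(h)>0$ at $\xi$. Thus $v(\psi_N(1+z))=Nv(g)$ near $\xi$, which proves~1).
\end{proof}

\begin{definition}\label{theta}
For $y\in(ML)^\times$ and $q=c/d\in\QQ$ in lowest terms, $d>0$, put $y_q=y^d/u^c$. Define
\[
\theta_y(\xi)=\sup\{q\in\QQ: w_\xi(y_q)\geqslant0\}\in[-\infty,\infty],\qquad \theta_0=\infty.
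\]
Then $\theta_{y+z}\geqslant\min(\theta_y,\theta_z)$, $\theta_{1/y}=-\theta_y$, and $\theta_{yz}=\theta_y+\theta_z$ whenever the sum is defined. For $f\in L$ one has $\theta_f=v(f)$.

If $L$ is enlarged, the prolongation of the old valuation $w$ is a henselian coarsening of the new one. Both are positive on $u$, so $\theta_y$ does not change. Thus $\theta_y(\xi)$ is defined for all $y\in\oli K$ and all residually transcendental prolongations $\xi$ of $v$ to $\oli k$. The group $G_k$ permutes these $\xi$, and by construction
\begin{equation}\label{equiv}
\theta_{s(g)y}(g\xi)=\theta_y(\xi)\qquad(g\in G_k).
\end{equation}
\end{definition}

On a segment we write $w_r$ for $w_\xi$, where $\xi$ is the point with rational parameter $r$.

\begin{lemma}\label{sign}
Let $r_0$ be a point of a segment at which all germs of $z\in(ML)^\times$ are non-zero. If $r_0$ is rational, suppose that $w_{r_0}(z)\neq0$. Then on some neighborhood of $r_0$, the values $w_r(z)$ are all $\geqslant0$ or all $\leqslant0$.
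\end{lemma}

\begin{proof}
Choose $N$ such that the germs of $z$ at $r_0$ are non-zero modulo $N$. On a small one-sided neighborhood of $r_0$, the germs of $1+z$ and $1+z^{-1}$ are constant modulo $N$. They are not both zero modulo $N$, because $z=(1+z)/(1+z^{-1})$. By Key Lemma~\ref{val},~1), the first germ vanishes where $w_r(z)>0$, and the second vanishes where $w_r(z)<0$.

If $r_0$ is irrational or $\infty$, the germs are constant modulo $N$ on a full neighborhood of $r_0$, and we are done. If $r_0$ is rational and $w_{r_0}(z)>0$, then the germ of $1+z$ is zero modulo $N$ on both sides of $r_0$. So negative values do not occur near $r_0$. The case $w_{r_0}(z)<0$ is symmetric.
\end{proof}

\begin{lemma}\label{cont}
On every segment, $\theta_y$ extends to a continuous function with values in $[-\infty,\infty]$. On a ray this includes the end $r=\infty$.
\end{lemma}

\begin{proof}
At a given point $r_0$, the germs of $y_q$ are non-zero for all but at most two $q\in\QQ$. Apply Lemma~\ref{sign} to these $y_q$. If $r_0$ is irrational or $\infty$, it shows that no such $q$ lies strictly between $\liminf\theta_y$ and $\limsup\theta_y$ at $r_0$. So the limit exists. If $r_0$ is rational, it shows that $\theta_y(r_0)>q$ implies $\theta_y\geqslant q$ near $r_0$, and likewise for the opposite inequalities.
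\end{proof}

\subsection{Rationality}
The next lemma is the only place where the uncountability of $\kappa$ is used.

\begin{keylemma}\label{rat}
Let $\xi$ be a type 2 point with $\theta_y(\xi)$ finite. Then $\theta_y(\xi)$ is rational and equals $\hat\theta_y(\xi)$.
\end{keylemma}

\begin{proof}
Take $t_0\in L$ which is a unit at $\xi$ with transcendental residue. All but finitely many directions at $\xi$ lead into open discs which $t_0$ maps isomorphically onto residue discs. There are uncountably many directions, so one of these discs contains no zero or pole of any of the countably many functions $\psi_N(y)$. Choose a closed point $P$ in this disc, and enlarge the constants so that $t=t_0-t_0(P)\in L$. On the ray from $\xi$ to $P$ one has $v(t)=r$, and $y$ has the constant germ $(\alpha,0)$, where $\alpha=\hat\theta_y(\xi)$.

\smallskip\noindent
{\bf Claim.} \emph{Suppose $z$ has a constant germ $(a,b)\neq0$ on an interval $J$ of the ray, and $w_r(z)$ takes both a positive and a negative value on $J$. Then $a+br=0$ for some rational $r\in J$.}

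\smallskip
Indeed, otherwise $w_r(z)\neq0$ for all rational $r\in J$, by Key Lemma~\ref{val},~2). By Lemma~\ref{sign}, the sign of $w_r(z)$ is then constant near every real point of $J$. So it is constant on $J$, a contradiction.

\smallskip
Apply the Claim to $z=y_q$ with $q=c/d\neq\alpha$, whose germ is $(d\alpha-c,0)$. It shows that $\theta_y-q$ does not take both signs on the ray. Hence $\theta_y$ is constant on the ray, equal to $\rho=\theta_y(\xi)$.

Now take an integer $c<\rho$ and put $z=y/(u^ct)$. Its germ is $(\alpha-c,-1)$, and $\theta_z=\rho-c-r$ changes sign at $r=\rho-c$. By the Claim, every interval around $\rho-c$ contains a rational $r$ with $\alpha=c+r$. So $\alpha$ is rational and $\alpha=\rho$.
\end{proof}

For a closed point $P\in C_L$, let $\theta_y(P)$ be the limit of $\theta_y$ along a ray ending at $P$. By Lemma~\ref{cont} and Definition/Remark~\ref{theta},
\[
\cO_P=\{y\in ML\oli k_0:\ \theta_y(P)>-\infty\}
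\]
is a valuation ring containing $\oli k_0$. Its units are the $y$ for which $\theta_y(P)$ is finite.

\begin{lemma}\label{ends}
If $\theta_y(P)$ is finite, then $\ord_P(y)=0$.
\end{lemma}

\begin{proof}
For large integers $r$, Key Lemma~\ref{rat} gives $\theta_y(r)=\hat\theta_y(r)\in\QQ\cap\frac1e\Zh=\frac1e\ZZ$. This sequence converges, so it is eventually constant. On the other hand, for fixed $N$ and large integers $r$ one has
\[
\hat\theta_y(r+1)-\hat\theta_y(r)\equiv\ord_P(y)\pmod{\tfrac Ne\Zh}.
\]
Hence $\ord_P(y)\in\frac Ne\Zh$ for all $N$.
\end{proof}

\subsection{Finiteness}

\begin{keylemma}\label{graph}
Let $y\in(ML)^\times$, and let $R\geqslant1$ be an integer. There is a skeleton $\Sigma\subset C_L$ with the following property. At every type 2 point $\xi$ with $|\theta_y(\xi)|<R$, one has $\partial_\nu y=0$ for all directions $\nu$ not along $\Sigma$.
\end{keylemma}

\begin{proof}
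This is clear for $y\in\oli k_0$, so let $y$ be transcendental over $k_0$. Let $\mathcal E=\Gm/\tau^{\ZZ}$ be the Tate curve over $k_0$ with $\tau=u^{4R}$. Let $Z$ be the coordinate on $\Gm$ and $\wp$ the usual $x$-coordinate of $\mathcal E$, see \cite[Ch.~V]{Si}. The series for $\wp$ shows that the region $\{0<v(\wp)<2R\}$ is the disjoint union of the annuli
\[
0<v(Z)<2R\qquad\text{and}\qquad2R<v(Z)<4R.
\]
Up to a factor congruent to $1$, the function $\wp$ equals $Z$ on the first annulus and $\tau/Z$ on the second.

Embed $k_0(\mathcal E)$ in $\oli K$ by $\wp\mapsto u^Ry$. The image lies in $ML'$ for some finite extension $L'|L$. Let $\Sigma'$ be a skeleton of $C_{L'}$, and let $\Sigma$ be a skeleton of $C_L$ containing its image.

Fix $N\geqslant1$. Over $\oli k_0$, the map $Z\mapsto Z^N$ defines an \'etale $\mu_N$-cover $\Gm/(\tau^{1/N})^{\ZZ}\to\mathcal E$. It is given by an $N$-th root of a function $\phi\in\oli k_0(\mathcal E)$ whose divisor is divisible by $N$. Enlarge the constants of $L'$ so that $\phi\in ML'$.

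For each closed point $P$ of $C_{L'}$, the ring $\cO_P\cap\oli k_0(\mathcal E)$ is either the whole field or a local ring of the curve. So $\phi$ is an $N$-th power times a unit of $\cO_P$. By Lemma~\ref{ends}, the divisor of $\psi_N(\phi)$ is divisible by $N$. By Fact~\ref{slopes},~3), we get
\begin{equation}\label{unram}
\partial_{\nu'}\phi\equiv0\pmod N\qquad\text{for all directions $\nu'$ not along $\Sigma'$.}
\end{equation}

Now let $\xi$ and $\nu$ be as in the statement, and lift them to $\xi'$ and $\nu'$ on $C_{L'}$. Then $\nu'$ is not along $\Sigma'$. The map $f\mapsto\theta_f(\xi')$ on $\oli k_0(\mathcal E)$ defines a Berkovich point $\eta$ of $\mathcal E$ at which $0<v(\wp)<2R$. Over the two annuli above, our cover is given by an $N$-th root of $Z$. So for some $j$ prime to $N$, the function $\phi\wp^{\,j}$ defines a cover which splits at $\eta$. Approximating an $N$-th root in $\cH(\eta)$, we can write
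\[
\phi\wp^{\,j}=g^N(1+z)\qquad\text{with }g,z\in\oli k_0(\mathcal E),\quad\theta_z(\xi')>0.
\]
Enlarge the constants so that $g,z\in ML'$. Key Lemma~\ref{val},~1) and \eqref{unram} give $\partial_{\nu'}y\equiv0\pmod N$.

Since $N$ is arbitrary and $\Sigma'$ does not depend on $N$, we get $\partial_{\nu'}y=0$. Finally, $\partial_{\nu'}y$ is a positive integer multiple of $\partial_\nu y$, and $\Zh$ is torsion-free.
\end{proof}

\begin{proposition}\label{div}
Let $y\in(ML)^\times$. Then either $\theta_y$ is identically $\infty$, or it is identically $-\infty$, or it is finite at all type 2 points of $C_L$. In the last case the following hold:
\begin{itemize}
\item[{\rm1)}] $\ord_P(y)=0$ for all but finitely many closed points $P$.
\item[{\rm2)}] $\ord_P(y)$ is an integer, equal to $\lim_{r\to\infty}\theta_y(r)/r$ along a ray ending at $P$.
\item[{\rm3)}] $\sum_P\ord_P(y)=0$.
\end{itemize}
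\end{proposition}

\begin{proof}
\underbar{Step 1}. \emph{$\theta_y$ is piecewise affine.} Fix $R$, and take $\Sigma$ as in Key Lemma~\ref{graph}. Let $J$ be an open interval of a segment on which $|\theta_y|<R$, and which either lies in an edge of $\Sigma$ or is disjoint from $\Sigma$.

At a rational point of $J$, the slopes of $y$ in directions not along $J$ vanish. By Fact~\ref{slopes},~3), the left and right germs have the same $b$. They have the same $a+br$, hence the same $a$. So the germ has no jumps modulo any $N$, and it is a constant $(a,b)$ on $J$. If $J$ is disjoint from $\Sigma$, then $b=0$.

By Key Lemma~\ref{rat}, one has $\theta_y(r)=a+br\in\QQ$ for all rational $r\in J$. Hence $b\in\QQ\cap\Zh=\ZZ$ and $a\in\QQ$. Thus, where $|\theta_y|<R$, the function $\theta_y$ is piecewise affine with integer slopes $\partial_\nu y$. The outgoing slopes at each type 2 point have sum zero. Off $\Sigma$, the function is locally constant along segments, with rational values.

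\smallskip
\underbar{Step 2}. \emph{The slopes are bounded.} Let $\lambda$ be irrational, and take $R>|\lambda|$. By Step 1, the points of segments at which $\theta_y=\lambda$ lie on edges of $\Sigma$, at places where the slope is non-zero. They form a closed discrete subset of $\Sigma$, hence a finite set. Let $d(\lambda)$ be the sum of the absolute values of the slopes at these points.

For irrational $\lambda<\lambda'$ in $(-R,R)$, add up the outgoing slopes at the vertices of the finite graph $\Sigma\cap\{\lambda\leqslant\theta_y\leqslant\lambda'\}$. This gives $d(\lambda)=d(\lambda')$. So $d=d(\lambda)$ does not depend on $\lambda$, and all slopes have absolute value at most $d$.

Consequently $\theta_y$ is $d$-Lipschitz along segments wherever it is finite. By Lemma~\ref{cont} and Fact~\ref{slopes},~1), if it is finite at one type 2 point, it is finite at all of them. If it is finite at none, it is constant by continuity.

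\smallskip
\underbar{Step 3}. \emph{The divisor.} Suppose that $\theta_y$ is finite at type 2 points. Rays to distinct closed points have disjoint tails. If $\theta_y(P)=\infty$, then a tail of the ray to $P$ meets every sufficiently high level $\lambda$, and it contributes at least $1$ to $d(\lambda)$. So there are at most $d$ such points $P$. Likewise there are at most $d$ points with $\theta_y(P)=-\infty$. Now Lemma~\ref{ends} gives~1).

Far out on the ray to $P$, the open disc containing $P$ contains no other point at which $y$ has non-zero order. By Fact~\ref{slopes},~3), the slope there is $\ord_P(y)$. With Step 1 this gives 2). Assertion 3) holds modulo every $N$, because it holds for $\psi_N(y)$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{main}}
By Proposition~\ref{div}, the valuation ring
\[
\cO=\{y\in\oli K:\ \theta_y(\xi)>-\infty\}
\]
does not depend on $\xi$. It contains $\oli k$, and by \eqref{equiv} it is stable under $s(G_k)$. So if $\cO\neq\oli K$, then $s$ is cuspidal.

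Suppose, by contradiction, that $\cO=\oli K$. Then $\theta_y$ is finite at type 2 points for all $y\in\oli K^\times$. Put $L=kk_1$, $F=L\oli k_0$ and $F^*=MF$. By Proposition~\ref{div},~2), each $\ord_P$ is a valuation $F^{*\times}\to\ZZ$ which prolongs the usual one on $F$. By 1) and 3), every non-zero element of $F^*$ has a divisor of degree zero.

Take $x\in F^*\setminus F$. After adding an element of $F$, we may assume that $x$ has a pole. Let $\delta$ be the degree of its polar divisor. For every $c\in\oli k_0$, the element $x-c$ has a pole, hence a zero $P_c$. The points $P_c$ are pairwise distinct.

Let $g$ be the genus of $F$, fix a closed point $Q$, and let $n>2g+\delta$. By Riemann--Roch, the pairs $(h_0,h_1)\in F^2$ with polar divisors $\leqslant nQ$ form a $\oli k_0$-space of dimension $2(n+1-g)$. Choose $2n+1-2g$ values $c$ with $P_c\neq Q$. There is a non-zero pair such that
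\[
h_0(P_c)+c\,h_1(P_c)=0\qquad\text{for all these }c.
\]
The element $y=h_0+h_1x$ is non-zero, because $x\notin F$. It vanishes at all the chosen $P_c$, and its polar divisor has degree at most $n+\delta$. Hence $2n+1-2g\leqslant n+\delta$, which contradicts the choice of $n$.

So the BSC holds over $k$ when $\kappa$ is uncountable. When $\kappa$ is countable, $\kappa(u)$ is a countable dense subfield of $\lau\kappa$, and the BSC fails over $k$ by Theorem~\ref{neg}. \qed

\section{Final comments/Open questions}

Corollary~\ref{cor},~2) shows that the truth of the BSC over $k_0(t)$ is determined neither by $G_{k_0}$ nor by the first-order theory of $k_0$. The counterexamples depend on the completeness of $k_0$ and on the residue characteristic being zero. They give no information about the BSC over finitely generated fields. The proofs suggest the following questions.

\medskip\noindent
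1) Let $k_0$ be complete with uncountable residue field of characteristic zero and with non-discrete value group. For which value groups does the BSC hold over $k_0(t)$? Discreteness is used in Lemma~\ref{ends}, and rationality of the values is used in Proposition~\ref{div}.

\smallskip\noindent
2) Does the BSC hold over $k_0(t)$ for pseudo-finite fields $k_0$?

\smallskip\noindent
3) Does the positive half of Theorem~\ref{main} have a minimalistic form in the sense of \cite{Po}, involving only a $\ZZ/\ell$ abelian-by-central quotient of $G_K$?

\end{document}
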